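\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{T}{Theorem}[section]
\newtheorem{Proposition}[T]{Proposition}
\newtheorem{Lemma}[T]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[T]{Remark}
\newtheorem{Definition}[T]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}
\newcommand{\vare}{\varepsilon}
\newcommand{\qand}{\quad\text{and}\quad}

\title{Strong statistical stability without inducing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Alves: in a uniform family of
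non-uniformly expanding maps with uniformly decaying tail sets, the density of
the unique absolutely continuous invariant probability measure depends
continuously on the map in the $L^1$-norm. The construction of Markovian return
maps is replaced by one derivative estimate and one counting argument. The proof
also shows that no rate of decay is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the way the statistics of a chaotic map respond to a small
change in the map. The maps we consider expand only asymptotically, along
typical orbits, and they may have critical points.

Let $M$ be a compact Riemannian manifold and let $m$ be its normalized volume,
or \emph{Lebesgue measure}. We take $M$ without boundary until
Remark~\ref{r.boundary}, where a boundary is allowed. By Birkhoff's theorem, an
ergodic absolutely continuous invariant probability measure of $f\colon M\to M$
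describes the time averages of a set of orbits of positive Lebesgue measure.
\emph{Strong statistical stability} means that its density changes little in
$L^1(m)$ when $f$ is perturbed.

For the multidimensional maps of Viana \cite{V}, such measures were constructed
by Alves \cite{Al1}, and Alves and Viana \cite{AV} proved their strong
stability. Existence for general non-uniformly expanding maps is due to Alves,
Bonatti and Viana \cite{ABV}. Strong stability in that generality is the main
theorem of Alves \cite{Al2}. His proof goes through the construction of
Markovian return maps of \cite{ALP}, follows the dependence of its constants and
partitions on the map, and ends with a stability criterion for induced maps from
\cite{AV}. Later results on strong stability, for random perturbations
\cite{AVi} and for interval maps with singularities \cite{AGL}, also rely on
return maps.

Here we prove the theorem of \cite{Al2} directly, by showing that the averaged
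iterates of Lebesgue measure, for all the maps at once, have densities in one
compact subset of $L^1(m)$. The closest earlier arguments are those of Alves and
Ara\'ujo \cite{AA1,AA2}. Building on \cite{ABV}, they cut orbits at hyperbolic
times and bound the density carried at those times. They obtain weak$^*$
conclusions under integrability assumptions on the first hyperbolic time. We
keep that idea and add two things: Lipschitz cutoffs, which yield compactness in
norm, and a counting lemma, which makes integrability unnecessary.

\subsection{Non-uniformly expanding maps}

We recall the setting of \cite{Al2}. Let $f\colon M\to M$ be a $C^2$ map and let
$\cc$ be its set of critical points.

\begin{Definition}\label{d.nd}
The set $\cc$ is \emph{non-degenerate} if there are $B>1$ and $\beta>0$ such
that both $\psi=\log\|Df^{-1}\|$ and $\psi=\log|\det Df|$ satisfy
\begin{equation}\label{e.nd}
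|\psi(x)-\psi(y)|\le B\dist(x,\cc)^{-\beta}\dist(x,y)
\end{equation}
whenever $x,y\notin\cc$ and $\dist(x,y)<\dist(x,\cc)/2$.
\end{Definition}

These are conditions (s$_2$) and (s$_3$) of \cite{Al2}; the remaining condition
(s$_1$) will not be needed. If $\cc=\emptyset$ we read $\dist(x,\cc)$ as $1$,
and then \eqref{e.nd} holds with a single $B$ on a $C^2$ neighborhood of $f$.
For $0<\delta\le1$, let $\dist_\delta(x,\cc)$ be $\dist(x,\cc)$ when this is
less than $\delta$, and $1$ otherwise.

\begin{Definition}\label{d.nue}
A map $f$ with non-degenerate critical set is \emph{non-uniformly expanding} if
there is $\lambda>0$, and for each $\vare>0$ there is $0<\delta\le1$, such that
the orbit of Lebesgue almost every $x$ avoids $\cc$ and satisfies, for all large
$n$,
\begin{equation}\label{e.nue}
\sum_{j=0}^{n-1}\log\|Df(f^j(x))^{-1}\|\le-\lambda n
\qand
\sum_{j=0}^{n-1}-\log\dist_\delta(f^j(x),\cc)\le\vare n.
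\end{equation}
\end{Definition}

In particular $m(\cc)=0$. As in \cite{Al2}, one small $\vare$ and a
corresponding $\delta$ are fixed from now on. The only smallness we require is
\begin{equation}\label{e.small}
a\vare<\lambda,\qquad\text{where } a=\max\{1,\beta\}.
\end{equation}
The value fixed in \cite[Proposition~3.5 and Remark~3.6]{Al2} satisfies
$a\vare<\lambda/8$. The \emph{tail set} $\Gamma_N=\Gamma_N^f$ is the complement
of the set of points whose orbits avoid $\cc$ and satisfy \eqref{e.nue} for
every $n\ge N$.

\subsection{Statistical stability}

Let $\cf$ be a family of $C^k$ non-uniformly expanding maps of $M$, $k\ge2$,
with the $C^k$ topology. As in \cite{Al2}, it is a standing assumption that
every $f\in\cf$ has exactly one absolutely continuous invariant probability
measure. We write $\rho_f$ for its density.

\begin{Definition}
The family $\cf$ is \emph{uniform} if the same $B,\beta,\lambda,\vare,\delta$
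serve for all its members. A map $f_0\in\cf$ is \emph{(strongly) statistically
stable} if $\|\rho_f-\rho_{f_0}\|_1\to0$ as $f\to f_0$ in $\cf$.
\end{Definition}

\begin{maintheorem}\label{t.main}
If $\cf$ is a uniform family and
\begin{equation}\label{e.tail}
\lim_{N\to\infty}\ \sup_{f\in\cf}m(\Gamma_N^f)=0,
\end{equation}
then all maps in $\cf$ are statistically stable.
\end{maintheorem}

This contains the main theorem of \cite{Al2}, which assumes
$m(\Gamma_N^f)\le CN^{-\gamma}$ with $\gamma>1$, and also that $m(f^{-1}(E))$ is
small with $m(E)$, uniformly in $f$. Beyond basic real analysis, the only result
we quote is the Rellich--Kondrachov theorem, in the following form
\cite[Chapter~2]{Au}: \emph{on a compact Riemannian manifold, with or without
boundary, a set of Lipschitz functions $v$ with $\|v\|_1+\|\nabla v\|_1$ bounded
is relatively compact in $L^1(m)$.}

Since the conclusion of Theorem~\ref{t.main} is local, we may replace $\cf$ by a
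neighborhood of a given map. We therefore assume that, for some $L>0$,
\begin{equation}\label{e.L}
\|Df(x)\|\le e^L\quad\text{for all $f\in\cf$ and $x\in M$.}
\end{equation}

\section{Transfer operators}

In this section we reduce Theorem~\ref{t.main} to a compactness statement, by a
standard argument. The \emph{transfer operator} $P=P_f$ of $f\in\cf$ is
\[
P\varphi(y)=\sum_{x\in f^{-1}(y)\setminus\cc}\frac{\varphi(x)}{|\det Df(x)|}.
\]
As $m(\cc)=0$, a change of variables gives
$\int\psi\,P\varphi\,dm=\int(\psi\circ f)\,\varphi\,dm$ for $\varphi\in L^1(m)$
and bounded measurable $\psi$. Thus $P$ is a positive operator of norm one on
$L^1(m)$ which preserves integrals, and its nonnegative fixed points of integral
one are the invariant densities. Put
\[
u_n^f=\frac1n\sum_{j=0}^{n-1}P_f^j1
\qand
\cu=\{u_n^f: f\in\cf,\ n\ge1\}.
\]

\begin{Lemma}\label{l.criterion}
If $\cu$ is relatively compact in $L^1(m)$, then all maps in $\cf$ are
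statistically stable.
\end{Lemma}

\begin{proof}
For each $f$ the sequence $(u_n^f)_n$ has an accumulation point. This is an
invariant density, because $\|P_fu_n^f-u_n^f\|_1\le2/n$, so it equals $\rho_f$.
Hence all the $\rho_f$ lie in the compact set $\overline\cu$.

Let $f_i\to f_0$ in $\cf$ and let $\rho$ be any accumulation point of
$(\rho_{f_i})_i$. For continuous $\psi$ we have
$\int(\psi\circ f_i)\rho_{f_i}\,dm=\int\psi\rho_{f_i}\,dm$, and
$\psi\circ f_i\to\psi\circ f_0$ uniformly. So $\rho$ is an invariant density for
$f_0$, and $\rho=\rho_{f_0}$. By compactness, $\rho_{f_i}\to\rho_{f_0}$.
\end{proof}

\section{Hyperbolic times and distortion}

We now introduce a function $W_n$ which controls the distortion of $f^n$, and
show that the part of $P^n1$ coming from points where $W_n$ is bounded is
regular. Fix $f\in\cf$, let $c=(\lambda-a\vare)/2>0$, and define on
$M\setminus\cc$
\[
\tau(x)=\max\Big\{0,\ \log\frac{\delta}{\dist(x,\cc)}\Big\}
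\qand
\xi(x)=\log\|Df(x)^{-1}\|+a\tau(x)+c.
\]
By \eqref{e.L} we have $\xi\ge a\tau-L$. Setting $\xi=+\infty$ on $\cc$ therefore
gives a continuous function $\xi\colon M\to[-L,+\infty]$. For $n\ge0$ let
\begin{equation}\label{e.W}
W_n(x)=\max_{0\le i\le n}\ \sum_{j=i}^{n-1}\xi(f^j(x)),
\end{equation}
where the empty sum is $0$. Then $W_n\colon M\to[0,+\infty]$ is continuous, and
$f^n$ is a local diffeomorphism on the open set $\{W_n<\infty\}$.

\begin{Definition}
An integer $n\ge0$ is a \emph{hyperbolic time} for $x$ if $W_n(x)=0$.
\end{Definition}

This is a variant of the notion in \cite{Al1,ABV}, with the conditions on
expansion and on recurrence merged into one.

For a locally Lipschitz function $\psi$ we write
$\lip\psi(x)=\limsup_{y\to x}|\psi(y)-\psi(x)|/\dist(x,y)$, which equals
$\|\nabla\psi(x)\|$ almost everywhere. The next lemma says that $W_n$ controls
both the distortion and its own variation.

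\begin{Lemma}\label{l.distortion}
Let $A=B\delta^{-\beta}+a\delta^{-1}$, and let $g$ be a local inverse of $f^n$
with values in $\{W_n<\infty\}$. Then $\log|\det Dg|$ and $W_n\circ g$ are
locally Lipschitz, with
\[
\lip\big(\log|\det Dg|\big)\le\frac Ac\,e^{W_n\circ g}
\qand
\lip(W_n\circ g)\le\frac Ac\,e^{W_n\circ g}.
\]
\end{Lemma}

\begin{proof}
Let $\psi$ be either $\log|\det Df|$ or $\xi$; both are locally Lipschitz outside
$\cc$. From \eqref{e.nd} and $\lip\tau\le1/\dist(\cdot,\cc)\le e^\tau/\delta$ we
get $\lip\psi\le Ae^{a\tau}$. Take $y$ in the domain of $g$ and put
$x_j=f^j(g(y))$. For $0\le i<n$ the map $f^i\circ g$ is a local inverse of
$f^{n-i}$. By the chain rule, and since $\tau\ge0$,
\begin{align*}
\lip(\psi\circ f^i\circ g)(y)
&\le Ae^{a\tau(x_i)}\prod_{j=i}^{n-1}\|Df(x_j)^{-1}\|\\
&\le A\exp\sum_{j=i}^{n-1}\big(\xi(x_j)-c\big)
\le Ae^{W_n(x_0)}e^{-c(n-i)}.
\end{align*}
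These bounds add up over $i$ to at most $(A/c)e^{W_n(x_0)}$. Both claims follow,
because $-\log|\det Dg|$ is the sum of the functions
$\log|\det Df|\circ f^i\circ g$, and $W_n\circ g$ is a maximum of partial sums of
the functions $\xi\circ f^i\circ g$.
\end{proof}

As in Lasota and Yorke \cite{LY}, compactness will come from a bound on
variation. For $K\ge0$, let $\cv_K$ be the set of Lipschitz functions $v$ on $M$
with
\[
\|v\|_1\le1\qand\|\nabla v\|_1\le\frac{2A}c\,e^{K+1}.
\]
This set is convex and does not depend on $f$. By the Rellich--Kondrachov
theorem it is relatively compact in $L^1(m)$. Let
$\chi_K\colon[0,+\infty]\to[0,1]$ be equal to $1$ on $[0,K]$, equal to $0$ on
$[K+1,+\infty]$, and affine in between.

\begin{Proposition}\label{p.regular}
For all $n\ge0$ and $K\ge0$ we have $P^n(\chi_K\circ W_n)\in\cv_K$.
\end{Proposition}

\begin{proof}
Put $v=P^n(\chi_K\circ W_n)$, so that $\|v\|_1\le1$. The function
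$\chi_K\circ W_n$ vanishes outside the compact set $Z=\{W_n\le K+1\}$, near which
$f^n$ is a local diffeomorphism. A given $y\in M$ therefore has finitely many
$f^n$-preimages in $Z$. Choose pairwise disjoint open neighborhoods
$U_1,\dots,U_r\subset\{W_n<\infty\}$ of these preimages on which $f^n$ is
invertible, with inverses $g_1,\dots,g_r$. The compact set
$f^n(Z\setminus\bigcup_sU_s)$ does not contain $y$. Hence, on a neighborhood
of~$y$,
\[
v=\sum_{s=1}^r(\chi_K\circ W_n\circ g_s)\,|\det Dg_s|.
\]
So $v$ is locally Lipschitz, and thus Lipschitz. The term of index $s$ vanishes
on the open set where $W_n\circ g_s>K+1$. Applying Lemma~\ref{l.distortion} and
the product rule at the other points, we get
\[
\lip v\le\frac{2A}c\,e^{K+1}\sum_{s=1}^r|\det Dg_s|
\le\frac{2A}c\,e^{K+1}\,P^n1.
\]
It remains to integrate, using $\int P^n1\,dm=1$.
\end{proof}

\section{A counting estimate}

The goal of this section is to bound how often $W_j$ is large along an orbit. We
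use two elementary facts. First, \eqref{e.W} gives
$W_{j+1}=\max\{0,W_j+\xi\circ f^j\}$, which is Lindley's recursion for waiting
times in a queue \cite{Li}. Since $W_j\ge0$ and $\xi\ge-L$, it implies
\begin{equation}\label{e.step}
W_{j+1}\le W_j+\xi\circ f^j+L\,\mathbf 1_{\{W_{j+1}=0\}}.
\end{equation}
Second,
\begin{equation}\label{e.drift}
\sum_{j=0}^{n-1}\xi(f^j(x))\le LN-cn
\quad\text{for all $x\notin\Gamma_N$ and $n\ge0$.}
\end{equation}
Indeed, $\tau\le-\log\dist_\delta(\cdot,\cc)$, so for $n\ge N$ the sum is at most
$(-\lambda+a\vare+c)n=-cn$, by \eqref{e.nue}. For $n<N$, the case $n=N$ and
$\xi\ge-L$ show that it is at most $-cN+L(N-n)$.

The next lemma charges the times at which $W_j$ is large to the hyperbolic times
at which the orbit visits the tail set. Like the lemma of Pliss \cite{P}, it
uses the one-sided bound on $\xi$ to convert negative drift into hyperbolic
times.

\begin{Lemma}\label{l.count}
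For all $N,n\ge1$ and $x\notin\Gamma_N$,
\[
\#\{0\le j<n: W_j(x)>LN\}
\le\frac Lc\,\#\{0\le j<n: W_j(x)=0,\ f^j(x)\in\Gamma_N\}.
\]
\end{Lemma}

\begin{proof}
Call a hyperbolic time $j$ for $x$ \emph{bad} if $f^j(x)\in\Gamma_N$, and
\emph{good} otherwise. Since $0$ is good, $\{0,\dots,n-1\}$ splits into
intervals, each of which starts with a good time and contains no other. It
suffices to compare the two counts on each interval.

Let $p$ be the first element of such an interval, and let $q$ be its last element
with $W_q(x)>LN$; if there is none, there is nothing to prove. As $W_p(x)=0$, the
interval contributes at most $q-p$ to the left-hand side. Let $\ell$ be the
number of hyperbolic times in $(p,q]$. All of them are bad. Summing
\eqref{e.step} over $p\le j<q$ and applying \eqref{e.drift} to
$f^p(x)\notin\Gamma_N$, we find
\[
LN<W_q(x)\le\sum_{j=p}^{q-1}\xi(f^j(x))+L\ell\le LN-c(q-p)+L\ell.
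\]
Thus $q-p<(L/c)\,\ell$.
\end{proof}

\section{Uniformity}

We now combine the two previous sections. The constants $A,c,L$, and with them
the sets $\cv_K$, are common to all $f\in\cf$.

\begin{Proposition}\label{p.compact}
If \eqref{e.tail} holds, then $\cu$ is relatively compact in $L^1(m)$.
\end{Proposition}

\begin{proof}
Put $t_N=\sup_{f\in\cf}m(\Gamma_N^f)$ and
\[
\omega(t)=\sup\Big\{\int_E|v|\,dm: v\in\cv_0,\ m(E)\le t\Big\}.
\]
A relatively compact subset of $L^1(m)$ is uniformly integrable, so
$\omega(t)\to0$ as $t\to0$.

Fix $f\in\cf$ and $N,n\ge1$. Proposition~\ref{p.regular} with $K=0$ gives, for
every $j\ge0$,
\[
m\big(\{W_j=0\}\cap f^{-j}(\Gamma_N)\big)
\le\int_{\Gamma_N}P^j(\chi_0\circ W_j)\,dm\le\omega(t_N).
\]
Integrate the inequality of Lemma~\ref{l.count} over $M\setminus\Gamma_N$, and
bound its left-hand side by $n$ on $\Gamma_N$. This yields
\[
\frac1n\sum_{j=0}^{n-1}m\{W_j>LN\}\le t_N+\frac Lc\,\omega(t_N).
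\]
By Proposition~\ref{p.regular} and convexity, the function
$v=\frac1n\sum_{j=0}^{n-1}P^j(\chi_{LN}\circ W_j)$ belongs to $\cv_{LN}$, and
\[
\|u_n^f-v\|_1=\frac1n\sum_{j=0}^{n-1}\int(1-\chi_{LN}\circ W_j)\,dm
\le t_N+\frac Lc\,\omega(t_N).
\]
The last bound does not depend on $f$ or $n$, and it tends to $0$ as
$N\to\infty$. Since each $\cv_{LN}$ is totally bounded in $L^1(m)$, so is $\cu$.
\end{proof}

Proposition~\ref{p.compact} and Lemma~\ref{l.criterion} together prove
Theorem~\ref{t.main}.

\begin{Remark}\label{r.boundary}
Theorem~\ref{t.main} also holds when $M$ has a boundary, as is the case for the
forward invariant cylinder of the maps in \cite{V}. Fix a smooth
$\varphi\colon M\to[0,1]$ which vanishes near $\partial M$ and has positive
integral. Use $P^j\varphi$ in the definition of $u_n^f$, multiply every cutoff
$\chi_K\circ W_j$ by $\varphi$, and integrate Lemma~\ref{l.count} against
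$\varphi\,dm$. In Proposition~\ref{p.regular} the set $Z$ becomes
$Z\cap\supp\varphi$. This lies in the interior of $M$, so $f^n$ is again a local
diffeomorphism near it. The new factor satisfies
\[
\lip(\varphi\circ g)\le\|\nabla\varphi\|_\infty\|Dg\|
\le\|\nabla\varphi\|_\infty\,e^{W_n\circ g},
\]
so it is enough to replace $2A/c$ by $2A/c+\|\nabla\varphi\|_\infty$ in the
definition of $\cv_K$. In Lemma~\ref{l.criterion} the averages now accumulate on
$(\int\varphi\,dm)\rho_f$, and the $\rho_f$ again lie in one compact set.
\end{Remark}

\end{document}
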